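\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{A short proof of the law of large numbers for branching Brownian motion under soft killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a branching Brownian motion in $\mathbb{R}^d$ whose particles are killed by a Poissonian potential and branch only where this potential vanishes. For $d\geq 2$, \"Oz proved a quenched weak law of large numbers for the total mass, conditional on survival. We give a short proof of his theorem. Chebyshev's inequality shows that the claimed growth occurs with positive probability. A zero--one law, which follows from the stationarity of the environment and the reversibility of Brownian motion, then shows that it occurs almost surely on survival. The same proof gives the strong law and covers $d=1$.
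\end{abstract}

\begin{keyword}
Branching Brownian motion \sep Poissonian traps \sep soft killing \sep strong law of large numbers \sep zero--one law
\MSC[2020] 60J80 \sep 60K37 \sep 60F15 \sep 60J65
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper concerns the population size, or \emph{mass}, of a branching Brownian motion (BBM) among soft Poissonian obstacles. The obstacles stop the branching and kill particles at a finite rate. \"Oz \cite{O2023} showed that for $d\geq 2$, in almost every environment and conditional on survival, the mass at time $t$ is
\[
\exp\left[\beta t-(c(d,\nu)+o(1))\,t/(\log t)^{2/d}\right]
\]
in the sense of convergence in probability. Here $\beta$ is the branching rate, and $c(d,\nu)$ is an explicit constant. Our aim is to give a simpler proof of this result.

The upper bound is a first moment estimate. The difficulty lies in the lower bound, where one must rule out that the process survives but grows slowly. In \cite{O2023} this is done by following the surviving population until it finds a favorable region. We show that there is no need to follow it: in a stationary environment, any lower bound of this kind that holds with positive probability holds almost surely on survival. Positive probability is then obtained from a crude second moment bound.

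\subsection{The model}

\textbf{1. Trap field:} Let $\omega=\sum_i\delta_{x_i}$ be a Poisson point process on $\mathbb{R}^d$ of constant intensity $\nu>0$, with law $\mathbb{P}$ and expectation $\mathbb{E}$. Fix a bounded, measurable, compactly supported function $W:\mathbb{R}^d\to[0,\infty)$ that is not almost everywhere zero, and fix $\beta>0$. The potential, the trap field and the branching rate are
\[
V(x,\omega)=\sum_i W(x-x_i),\qquad K(\omega)=\{x:V(x,\omega)>0\},\qquad b(x,\omega)=\beta\,\mathbf{1}_{K(\omega)^c}(x).
\]
We take $\omega$ to be locally finite, so $V$ is locally bounded. We usually omit the argument $\omega$.

\medskip

\textbf{2. Branching Brownian motion:} Given $\omega$, particles move as independent Brownian motions. A particle at $y$ splits into two offspring at rate $b(y)$ and is killed at rate $V(y)$. Let $P_x^\omega$ and $E_x^\omega$ be the law and expectation of this system started from one particle at $x$; the subscript is dropped when $x=0$. Let $Z_t(D)$ be the number of particles in $D\subseteq\mathbb{R}^d$ at time $t$, and set
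\[
N_t=Z_t(\mathbb{R}^d),\qquad S=\{N_t\geq 1\text{ for all }t\geq 0\},\qquad \widehat{P}^\omega(\,\cdot\,)=P^\omega(\,\cdot\mid S).
\]
A single standard Brownian motion started at $x$ is denoted by $X$, with law $\mathbf{P}_x$ and expectation $\mathbf{E}_x$.

\subsection{History}

The constant $c(d,\nu)$ comes from Sznitman's quenched asymptotics for one Brownian particle among Poissonian obstacles \cite{S1993,S1998}. Engl\"ander \cite{E2008} proved a weak law for the mass of BBM among mild obstacles, which slow the branching but do not kill. \"Oz obtained the corresponding strong law in \cite{O2021}, treated soft killing in \cite{O2023}, and later proved a strong law for a lattice model with hard killing in $d\geq2$ \cite{O2025}.

The closest work is \cite{O2023}. Its lower bound starts with a dense family of trap-free balls of radius of order $(\log\log t)^{1/d}$, one of which the surviving process is shown to hit. A population is grown there, one particle is sent on to a much larger trap-free ball, and a second population is grown. Both growth phases use a large-deviation theorem from \cite{O2021} for BBM in an expanding ball.

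Several ideas in our proof have earlier sources. Lemma~\ref{lem:mean} is Sznitman's strategy of travelling to a large trap-free ball and staying there, with a return trip added. Using a large population as many independent attempts, as in Lemma~\ref{lem:pos}, is also central to \cite{E2008,O2023}. Lemma~\ref{lem:01} is an analogue of the zero--one law for inherited properties of Galton--Watson trees \cite[Chapter 5]{LP2016}. For related laws on local survival and recurrence in random environments, see \cite{GMPV2010,BM2012}. Its proof combines the mass transport principle \cite[Chapter 8]{LP2016} with the classical device of testing two equations against each other, which is used to prove uniqueness for sublinear elliptic problems (see, for instance, \cite{BO1986}).

\subsection{Outline}

Section~\ref{sec:main} states the theorem, and Section~\ref{sec:prep} contains the moment estimates. Growth with positive probability is proved in Section~\ref{sec:pos} and the zero--one law in Section~\ref{sec:01}. Section~\ref{sec:proof} deduces the theorem, and Section~\ref{sec:further} lists the questions that we leave open.

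\section{Main Result}\label{sec:main}

Write $\omega_d$ for the volume of the unit ball of $\mathbb{R}^d$ and $\lambda_d$ for the lowest Dirichlet eigenvalue of $-\frac12\Delta$ in that ball. Put
\[
R_0=\left(\frac{d}{\nu\omega_d}\right)^{1/d},\qquad c(d,\nu)=\frac{\lambda_d}{R_0^2}.
\]

\begin{theorem}[Quenched strong law under soft killing]\label{thm:main}
Let $d\geq 1$. For $\mathbb{P}$-almost every $\omega$, we have $P^\omega(S)>0$ and
\[
\lim_{t\to\infty}(\log t)^{2/d}\left(\frac{\log N_t}{t}-\beta\right)=-c(d,\nu)\qquad \widehat{P}^\omega\text{-almost surely.}
\]
\end{theorem}

\begin{remark}[Strength]
Theorem~1 of \cite{O2023} is the same limit in $\widehat{P}^\omega$-probability for $d\geq 2$, so it follows from Theorem~\ref{thm:main}. The case $d=1$ and the strong law are Problems~1 and~2 of \cite{O2023}.
\end{remark}

\begin{remark}[What is quoted]
The only result on random obstacles that we quote is Theorem~A below. It concerns a single particle and is used only for the upper bound, for which \cite{O2023} also uses it. The lower bound is proved in full from textbook facts.
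\end{remark}

\section{Preparations}\label{sec:prep}

Throughout, $B(x,r)$ is an open ball, $B=B(0,1)$, and $\sigma_D$ is the exit time of $X$ from $D$. We fix $a>0$ such that $W$ vanishes outside $B(0,a)$. We use the convention $\log 0=-\infty$ and abbreviate
\[
c=c(d,\nu),\qquad \phi(t)=\frac{t}{(\log t)^{2/d}}\quad(t>1).
\]
Thus Theorem~\ref{thm:main} says that $(\log N_t-\beta t)/\phi(t)\to -c$. The meaning of `large', and the constants implicit in $O(\cdot)$ and $o(\cdot)$, may depend on $\omega$ and on fixed parameters.

\subsection{Moments of the mass}

The process can be built from a BBM with branching rate $\beta$ and no obstacles. At each split that occurs in $K$, erase the second offspring together with its descendants, and regard the first as the continuation of the parent. Then kill the remaining particles at rate $V$, using independent exponential clocks. This construction shows that the probabilities below are jointly measurable in $(x,\omega)$. It also shows that $(N_t)$ is dominated by a Yule process, which is nondecreasing and at time $t$ is geometric with mean $e^{\beta t}$. Hence, for all $x$, $\omega$ and $t$,
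\begin{equation}\label{eq:yule}
E_x^\omega\Big[\sup_{s\leq t}N_s\Big]\leq e^{\beta t},\qquad E_x^\omega[N_t^2]\leq 2e^{2\beta t}.
\end{equation}
We also use the standard many-to-one formula (see, for instance, \cite{HR2017}): for Borel sets $D$,
\begin{equation}\label{eq:mto}
E_x^\omega[Z_t(D)]=\mathbf{E}_x\left[\exp\left(\int_0^t(b-V)(X_s)\,ds\right);\,X_t\in D\right].
\end{equation}

\subsection{Survival of a single particle}

\begin{thma}[Sznitman; {\cite[Theorem 4.5.1]{S1998}}]
Let $d\geq1$. For $\mathbb{P}$-almost every $\omega$, as $t\to\infty$,
\[
\mathbf{E}_0\left[\exp\left(-\int_0^tV(X_s,\omega)\,ds\right)\right]=\exp[-(c+o(1))\phi(t)].
\]
\end{thma}

We need only the inequality `$\leq$' in this statement.

\subsection{Expected mass near the origin}

For an integer $n\geq1$, let $Y_n$ be the number of particles that are alive throughout $[n-1,n]$ and lie in $B$ at time $n$. Then
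\begin{equation}\label{eq:YN}
N_t\geq Y_n\qquad\text{for all }t\in[n-1,n],
\end{equation}
so it will be enough to work at integer times.

\begin{lemma}[Expected mass near the origin]\label{lem:mean}
Let $\gamma>c$. For $\mathbb{P}$-almost every $\omega$ and all large $n$,
\[
\inf_{x\in B}E_x^\omega[Y_n]\geq e^{\beta n-\gamma\phi(n)}.
\]
\end{lemma}

\begin{proof}
Choose $0<\rho<R_0$ with $\lambda_d/\rho^2<\gamma$, and then $\theta$ with $(\rho/R_0)^d<\theta<1$. Set
\[
r=\rho(\log n)^{1/d},\qquad \ell=n^\theta .
\]

\textbf{(i) The environment.} The ball $B(0,\ell)$ contains $n^{d\theta+o(1)}$ disjoint balls of radius $r+1+a$. Independently of the others, each is free of atoms of $\omega$ with probability
\[
e^{-\nu\omega_d(r+1+a)^d}=n^{-d(\rho/R_0)^d+o(1)}.
\]
By the choice of $\theta$, the probability that none is free is at most $\exp(-n^{\delta})$ for some $\delta>0$ and all large $n$. Next, $B(0,n+a)$ meets $O(n^d)$ unit lattice cubes. A given cube contains at least $k=\lceil\log n\rceil$ atoms with probability at most $\nu^k/k!$, which decays faster than any power of $n$. By the Borel--Cantelli lemma, there is a constant $C=C(d,W)$ such that almost surely, for all large $n$,
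\begin{equation}\label{eq:env}
V\leq C\log n\ \text{ on }B(0,n),\qquad B(z,r+1)\subseteq B(0,\ell)\setminus K\ \text{ for some }z=z(n,\omega).
\end{equation}

\textbf{(ii) A round trip to $z$.} Let $x,y\in B(0,\ell)$. The Gaussian density and the reflection principle give, for large $n$,
\[
\mathbf{P}_x\big(X_\ell\in B(y,1),\ \sigma_{B(0,n)}>\ell\big)\geq \frac{\omega_d}{(2\pi\ell)^{d/2}}\,e^{-(2\ell+1)^2/(2\ell)}-4d\,e^{-n^2/(8d\ell)}\geq e^{-4\ell}.
\]
By \eqref{eq:mto} and \eqref{eq:env}, it follows that
\begin{equation}\label{eq:travel}
E_x^\omega[Z_\ell(B(y,1))]\geq e^{-4\ell-C\ell\log n},\qquad x,y\in B(0,\ell).
\end{equation}
Let $\psi$ be the principal Dirichlet eigenfunction of $B(0,r)$, normalized by $\psi(0)=\max\psi=1$. Then $\mathbf{P}_0(\sigma_{B(0,r)}>t)\geq\mathbf{E}_0[\psi(X_t);\sigma_{B(0,r)}>t]=e^{-\lambda_dt/r^2}$. For $x\in B(z,1)$ we have $B(x,r)\subseteq B(0,\ell)\setminus K$, so \eqref{eq:mto} gives
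\begin{equation}\label{eq:stay}
E_x^\omega[Z_t(B(0,\ell))]\geq e^{(\beta-\lambda_d/r^2)t},\qquad x\in B(z,1),\ t\geq0.
\end{equation}
Finally, a particle in $B$ lives for one more unit of time and ends up in $B$ with probability at least
\[
\kappa=\exp\Big(-\beta-\sup_{B(0,2)}V\Big)\inf_{y\in B}\mathbf{P}_y\big(\sigma_{B(0,2)}>1,\ X_1\in B\big)>0 .
\]
Using the Markov property, we apply in turn \eqref{eq:travel} with $y=z$, \eqref{eq:stay} with $t=n-1-2\ell$, \eqref{eq:travel} with $y=0$, and this last bound. Uniformly in $x\in B$, we obtain
\[
E_x^\omega[Y_n]\geq\exp\left[\beta n-(\lambda_d/\rho^2)\phi(n)-O(\ell\log n)\right].
\]
The lemma follows, since $\lambda_d/\rho^2<\gamma$ and $\ell\log n=o(\phi(n))$.
\end{proof}

\section{Growth with positive probability}\label{sec:pos}

The mean in Lemma~\ref{lem:mean} is within a subexponential factor of $e^{\beta n}$. For this reason the second moment bound \eqref{eq:yule}, which ignores the obstacles, is all that we need. For $\gamma>c$, define
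\[
A_\gamma=\left\{\liminf_{t\to\infty}\frac{\log N_t-\beta t}{\phi(t)}\geq-\gamma\right\}.
\]

\begin{lemma}[Positive probability]\label{lem:pos}
Let $\gamma>c$. Then $P^\omega(A_\gamma)>0$ for $\mathbb{P}$-almost every $\omega$.
\end{lemma}

\begin{proof}
Fix $\gamma_0\in(c,\gamma)$ and an environment in which Lemma~\ref{lem:mean} holds for $\gamma_0$. Put
\[
m_n=e^{\beta n-\gamma_0\phi(n)},\qquad y_n=e^{\beta n-\gamma\phi(n)},\qquad G_n=\{Y_n\geq y_n\}.
\]
Let $s$ be a large integer. Since $y_s\leq m_s/2\leq E^\omega[Y_s]/2$, the Paley--Zygmund inequality and \eqref{eq:yule} give
\begin{equation}\label{eq:start}
P^\omega(G_s)\geq\frac{m_s^2}{8e^{2\beta s}}=e^{-o(s)}.
\end{equation}

Now let $n$ be an integer in $[2s,4s]$. Uniformly in $k\in[s,4s]$ we have $\phi(k)=k(\log s)^{-2/d}+o(\phi(s))$. Hence, uniformly in $n$,
\[
\log\frac{y_sm_{n-s}}{y_n}=(\gamma-\gamma_0)\frac{n-s}{(\log s)^{2/d}}+o(\phi(s))\longrightarrow\infty ,
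\]
and so $y_sm_{n-s}\geq2y_n$. Condition on the history $\mathcal{F}_s$ of the process up to time $s$, and suppose that $G_s$ occurs. The particles counted by $Y_s$ lie in $B$, and their descendants make independent contributions to $Y_n$. Each contribution has mean at least $m_{n-s}$ by Lemma~\ref{lem:mean}, and variance at most $2e^{2\beta(n-s)}$ by \eqref{eq:yule}. Their sum has mean at least $Y_sm_{n-s}\geq2y_n$. By Chebyshev's inequality, on $G_s$,
\[
P^\omega(G_n^c\mid\mathcal{F}_s)\leq\frac{8Y_se^{2\beta(n-s)}}{(Y_sm_{n-s})^2}\leq\frac{8e^{2\gamma_0\phi(n-s)}}{y_s}=e^{-\beta s+o(s)}.
\]
Summing over $n$, we see that the event $H_s=G_s\cap\bigcup_{n=2s}^{4s}G_n^c$ satisfies
\begin{equation}\label{eq:fail}
P^\omega(H_s)\leq e^{-\beta s/2}\qquad\text{for all large }s.
\end{equation}

If $G_s$ occurs and none of $H_s,H_{2s},H_{4s},\ldots$ occurs, then by induction $G_n$ occurs for every $n\geq2s$. In that case $A_\gamma$ occurs, by \eqref{eq:YN} and because $\phi(\lceil t\rceil)/\phi(t)\to1$. Thus \eqref{eq:start} and \eqref{eq:fail} yield
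\[
P^\omega(A_\gamma)\geq e^{-o(s)}-\sum_{k\geq0}e^{-\beta2^ks/2},
\]
and the right-hand side is positive for large $s$.
\end{proof}

\section{A zero--one law}\label{sec:01}

\begin{definition}
Let $A\subseteq S$ be an event given by a measurable condition on $(N_t)_{t\geq0}$ that involves neither $\omega$ nor the starting point. We call $A$ \emph{hereditary} if it occurs whenever the initial particle splits and the sub-BBM of at least one of its two offspring satisfies the condition. Time in a sub-BBM is measured from the split.
\end{definition}

\begin{lemma}[Zero--one law]\label{lem:01}
Let $A$ be hereditary, and suppose that $P^\omega(A)>0$ for $\mathbb{P}$-almost every $\omega$. Then $P^\omega(A)=P^\omega(S)$ for $\mathbb{P}$-almost every $\omega$.
\end{lemma}

\begin{proof}
Define the random fields
\[
u(x)=P_x^\omega(S),\qquad v(x)=P_x^\omega(A),\qquad F_u=b\,u(2-u),\qquad F_v=b\,v(2-v).
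\]
Note that $v\leq u$. Let $p_t(x,y)$ be the Brownian transition density, let $\mathbf{E}^t_{x,y}$ be the expectation for a Brownian bridge from $x$ to $y$ in time $t$, and set
\[
g(x,y)=\int_0^\infty p_t(x,y)\,\mathbf{E}^t_{x,y}\left[\exp\left(-\int_0^t(b+V)(X_s)\,ds\right)\right]dt\ \in[0,\infty].
\]
Reversing time in the bridge shows that $g(x,y)=g(y,x)$. Translating $\omega$ translates all of $u$, $v$, $b$ and $g$, so these fields are jointly stationary under $\mathbb{P}$.

\medskip

\textbf{(i) The first split.} The life of the initial particle ends at rate $b+V$, and we first check that it does end. Since $b+V>0$ everywhere, the variables $\xi_k=\int_k^{k+1}(b+V)(X_s)\,ds$ are strictly positive. By stationarity they are identically distributed under $\mathbb{P}\otimes\mathbf{P}_0$. By Fatou's lemma, the probability that $\xi_k\to0$ is therefore at most the probability that $\xi_0<\varepsilon$, for every $\varepsilon>0$, and so it is zero. Hence $\sum_k\xi_k=\infty$ almost surely, and the lifetime is $P^\omega$-almost surely finite for almost every $\omega$.

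Under $P^\omega$, the initial particle splits in $dy$ with probability $g(0,y)b(y)\,dy$. Given a split at $y$, at least one of the two sub-BBMs survives with probability $1-(1-u(y))^2=u(y)(2-u(y))$, and the same formula holds for $A$ with $v$ in place of $u$. Since $A$ is hereditary, we get, $\mathbb{P}$-almost surely,
\begin{equation}\label{eq:first}
u(0)=\int g(0,y)F_u(y)\,dy,\qquad v(0)\geq\int g(0,y)F_v(y)\,dy.
\end{equation}

\textbf{(ii) Comparing $u$ and $v$.} We use \eqref{eq:first}, Tonelli's theorem, a translation by $-y$, the symmetry of $g$, and \eqref{eq:first} again:
\begin{align*}
\mathbb{E}[F_v(0)u(0)]&=\int\mathbb{E}\big[F_v(0)\,g(0,y)\,F_u(y)\big]\,dy\\
&=\int\mathbb{E}\big[F_u(0)\,g(0,-y)\,F_v(-y)\big]\,dy\ \leq\ \mathbb{E}[F_u(0)v(0)].
\end{align*}
Both sides are finite, and $F_vu-F_uv=b\,uv(u-v)$. Therefore
\[
\mathbb{E}\big[b(0)\,u(0)\,v(0)\,(u(0)-v(0))\big]\leq0.
\]
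Since $u(0)\geq v(0)>0$ almost surely, it follows that $b(0)=0$ or $u(0)=v(0)$, almost surely. In either case $F_u(0)=F_v(0)$. By stationarity and Fubini's theorem, almost surely $F_u(y)=F_v(y)$ for Lebesgue-almost every $y$. Now \eqref{eq:first} gives $u(0)\leq v(0)$, and hence $u(0)=v(0)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof of the upper bound}

Fix an environment in which Theorem~A holds, and let $M_n=\sup_{t\in[n,n+1]}N_t$. By the Markov property, \eqref{eq:yule}, \eqref{eq:mto} and the bound $b\leq\beta$,
\[
E^\omega[M_n]\leq e^\beta E^\omega[N_n]\leq e^{\beta(n+1)}\,\mathbf{E}_0\left[e^{-\int_0^nV(X_s)\,ds}\right]\leq e^{\beta n-(c+o(1))\phi(n)}.
\]
For $\varepsilon>0$, Markov's inequality gives
\[
P^\omega\big(M_n>e^{\beta n-(c-\varepsilon)\phi(n)}\big)\leq e^{-(\varepsilon+o(1))\phi(n)},
\]
which is summable in $n$. By the Borel--Cantelli lemma, and since $\varepsilon$ is arbitrary,
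\begin{equation}\label{eq:upper}
\limsup_{t\to\infty}\frac{\log N_t-\beta t}{\phi(t)}\leq-c\qquad P^\omega\text{-almost surely.}
\end{equation}

\subsection{Proof of the lower bound}

Let $\gamma>c$. Clearly $A_\gamma\subseteq S$. If the initial particle splits at time $\tau$, and $(N'_t)$ is the mass of one of the two sub-BBMs, then $N_t\geq N'_{t-\tau}$ for $t\geq\tau$. Since $\phi(t)\to\infty$ and $\phi(t-\tau)/\phi(t)\to1$, the event $A_\gamma$ is hereditary. Lemmas~\ref{lem:pos} and~\ref{lem:01} now give
\[
P^\omega(S)=P^\omega(A_\gamma)>0\qquad\text{for $\mathbb{P}$-almost every }\omega,
\]
so that $\widehat{P}^\omega(A_\gamma)=1$. Taking $\gamma=c+1/k$ for $k=1,2,\ldots$, we conclude that for $\mathbb{P}$-almost every $\omega$,
\[
\liminf_{t\to\infty}\frac{\log N_t-\beta t}{\phi(t)}\geq-c\qquad\widehat{P}^\omega\text{-almost surely.}
\]
Together with \eqref{eq:upper}, this proves Theorem~\ref{thm:main}. \qed

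\section{Further problems}\label{sec:further}

The other three problems posed in \cite{O2023} are not settled here.

\medskip

\noindent\textbf{Problem 1: Rates.} Lemma~\ref{lem:01} is qualitative. It does not say how fast the probability of an atypically small mass decays under $\widehat{P}^\omega$.

\medskip

\noindent\textbf{Problem 2: Location of the mass.} Our estimates are accurate only up to factors $e^{o(\phi(t))}$. This is too coarse to identify the region that contains most of the particles.

\medskip

\noindent\textbf{Problem 3: Hard obstacles.} The travel estimate \eqref{eq:travel} lets particles cross traps. Under hard killing it would have to be replaced by an estimate inside the infinite trap-free component. The lattice version of this problem is solved in \cite{O2025}.

\begin{thebibliography}{99}

\bibitem{BM2012} I. Benjamini and S. M\"uller. On the trace of branching random walks. \emph{Groups Geom. Dyn.} 6 (2012), 231--247.

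\bibitem{BO1986} H. Brezis and L. Oswald. Remarks on sublinear elliptic equations. \emph{Nonlinear Anal.} 10 (1986), 55--64.

\bibitem{E2008} J. Engl\"ander. Quenched law of large numbers for branching Brownian motion in a random medium. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008), 490--518.

\bibitem{GMPV2010} N. Gantert, S. M\"uller, S. Popov and M. Vachkovskaia. Survival of branching random walks in random environment. \emph{J. Theoret. Probab.} 23 (2010), 1002--1014.

\bibitem{HR2017} S. C. Harris and M. I. Roberts. The many-to-few lemma and multiple spines. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 226--242.

\bibitem{LP2016} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{O2021} M. \"Oz. Branching Brownian motion in an expanding ball and application to the mild obstacle problem. arXiv:2106.00575, 2021.

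\bibitem{O2023} M. \"Oz. Branching Brownian motion under soft killing. arXiv:2307.02957, 2023.

\bibitem{O2025} M. \"Oz. Strong law of large numbers for a branching random walk among Bernoulli traps. arXiv:2501.10329, 2025.

\bibitem{S1993} A.-S. Sznitman. Brownian asymptotics in a Poissonian environment. \emph{Probab. Theory Related Fields} 95 (1993), 155--174.

\bibitem{S1998} A.-S. Sznitman. \emph{Brownian Motion, Obstacles and Random Media}. Springer, Berlin, 1998.

\end{thebibliography}

\end{document}
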